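# The Benjamin–Feir stability diagram for deep-water waves with constant vorticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Small deep-water Stokes waves with fixed constant vorticity $\gamma$ are known to be modulationally unstable for $\gamma<2/\sqrt3$ and stable for $\gamma>2/\sqrt3$. We settle the critical case: the waves are unstable, with growth rate of order $\varepsilon^4$ in the amplitude $\varepsilon$. We also determine the stability diagram uniformly in $\gamma\in\mathbb R$ and find that it has exactly three transition curves. The proofs rest on an exact criterion that holds at arbitrary amplitude. It also yields the modulational instability of the Hur–Wheeler waves and of nearby overhanging gravity waves. No computer algebra is used.

## 1. Introduction

### 1.1 Setting

We consider two-dimensional waves of period $2\pi$ and speed $c$ in infinite depth, with gravity $g$ and velocity field $-\gamma y\,\mathbf e_x+\nabla\Phi$, where $(g,\gamma)\ne(0,0)$. We use a conformal variable $u$. A prime denotes $\partial_u$, and $\langle\cdot\rangle$ is the mean over a period. Put
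$$D=-i\partial_u,\qquad K=|D|,\qquad \mathcal H=-i\operatorname{sgn}D .$$
For a real, even, periodic $y\in H^4$ let
$$x=u+\mathcal Hy,\quad z=x+iy,\quad J=|z'|^2,\quad f=cy+\tfrac\gamma2y^2,\quad U=c+\gamma y,\quad p=\frac{Ux'-Kf}{J}.$$
We always assume that the holomorphic extension of $z'$ has no zero in $\operatorname{Im}u\le0$. In the moving frame, the fluid velocity on the surface $z(\mathbb R)$ is $-pz'$.

A *wave* is a nonconstant $y$ such that $p$ has no zeros and, for some constant $B$,
$$\tfrac12p^2J+gy=B,\qquad \langle yx'\rangle=0. \tag{1}$$
These are Bernoulli's law and a choice of mean level. Overhanging profiles are allowed. Differentiating (1) shows that
$$p(pz')'+ig=iaz' \tag{2}$$
for a real function $a$. Here $a|z'|$ is the inward normal derivative of the pressure.

Let $w/|z'|$ be the normal displacement of the surface, and let $\phi$ be the trace of the perturbation of the potential. The linearized kinematic and dynamic boundary conditions are
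$$w_t=(pw)'+K\phi,\qquad \phi_t=p\phi'+\gamma\mathcal H\phi-aw. \tag{3}$$
For $0<\mu<\frac12$, let $\mathcal A_\mu:(H^1)^2\to(L^2)^2$ be the operator obtained from (3) by replacing $D$ with $D+\mu$. Negative $\mu$ give the conjugate spectrum. For graphs, (3) is the system derived in [CN1, §2.3], and $\mathcal A_\mu$ has the same eigenvalues as the operator $\mathcal L_{\sqrt\mu,\varepsilon}$ of that paper.

A wave is *modulationally unstable* if, for all small $\mu>0$, $\mathcal A_\mu$ has an eigenvalue with positive real part that tends to $0$ with $\mu$. It is *modulationally stable* if, for some $\delta>0$ and all small $\mu>0$, the spectrum of $\mathcal A_\mu$ in $|\lambda|<\delta$ is purely imaginary.

The small Stokes waves bifurcate from $y=0$ at the positive root $c_0$ of $c_0^2-\gamma c_0=g$. We parametrize them by $\varepsilon=2\langle y\cos u\rangle>0$. Up to a vertical translation, which changes neither $p$ nor $a$, they are the waves of [CN1], whose amplitude parameter is $\varepsilon+O(\varepsilon^3)$.

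### 1.2 Known results

Take $g=1$. For $\gamma=0$, Nguyen and Strauss [NS] proved modulational instability, and Berti, Maspero and Ventura [BMV1] obtained the full figure-eight spectrum.

For each fixed $\gamma\ne0$, Chen and Nguyen [CN1] showed that the Benjamin–Feir eigenvalues have real parts $\pm\frac\mu2\operatorname{Re}\sqrt\Delta$, where
$$\Delta=\frac{(3-c_0^2)(c_0^4+1)}{(c_0^2+1)^3}\varepsilon^2-\frac{4c_0^6}{(c_0^2+1)^6}\mu^2+O\big((\varepsilon+\mu)^3\big).$$
For $\varepsilon<\varepsilon_0(\gamma)$, the waves are therefore unstable if $\gamma<2/\sqrt3$ and stable if $\gamma>2/\sqrt3$, as Thomas, Kharif and Manna [TKM] had predicted. Hsiao, Hur and Yang [HHY1] obtained this independently. They also found unstable spectrum away from the origin, so modulational stability does not mean full spectral stability. Finite-depth analogues appear in [CN2, FS, HHY2].

The case $\gamma=2/\sqrt3$ is explicitly left open in both [CN1] and [HHY1]. Neither result is uniform in $\gamma$, and neither treats finite amplitude. The analogous irrotational problem at the critical depth was solved in [BMV2].

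### 1.3 New results

In Theorems 1 and 2 we take $g=1$. Put
$$\tau=\frac{\gamma}{\sqrt{\gamma^2+4}}\in(-1,1),\qquad \alpha=\frac{\varepsilon}{(1+\tau)^2}.$$
To leading order, $\alpha$ is the ratio of the second harmonic of $y$ to the first. It measures the nonlinearity uniformly in $\gamma$.

**Theorem 1 (stability diagram).** *There is an absolute constant $\alpha_0>0$ such that the Stokes wave exists for all $\gamma\in\mathbb R$ and $0<\alpha<\alpha_0$. For each such $\alpha$ there are three thresholds*
$$\gamma_1=-\frac{2\sqrt3}{\alpha}\big(1+O(\alpha^2)\big),\qquad \gamma_2=\frac2{\sqrt3}\Big(1+\frac{67}{72}\alpha^2+O(\alpha^4)\Big),\qquad \gamma_3=\frac{1+O(\alpha)}{2^{3/4}\sqrt\alpha}.$$
*The wave is modulationally stable for $\gamma\in(-\infty,\gamma_1)\cup[\gamma_2,\gamma_3)$ and modulationally unstable for $\gamma\in(\gamma_1,\gamma_2)\cup(\gamma_3,\infty)$.*

Thus, for large positive $\gamma$, the instability returns once $\varepsilon$ exceeds about $\sqrt2\,\gamma^{-2}$. For large negative $\gamma$, it disappears once $\varepsilon$ exceeds about $8\sqrt3\,|\gamma|^{-5}$. We make no claim exactly on the two outer curves.

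**Theorem 2 (the spectrum, including the critical vorticity).** *Let $\mathcal K\subset\mathbb R$ be compact; it may contain $0$ and $2/\sqrt3$. There are $\varepsilon_0,\mu_0,\delta>0$ such that the following holds for $\gamma\in\mathcal K$, $0<\varepsilon<\varepsilon_0$ and $0<\mu<\mu_0$. The spectrum of $\mathcal A_\mu$ in $|\lambda|<\delta$ consists of at most two purely imaginary eigenvalues and the pair*
$$\lambda_\pm=i\mu\Big(\frac{c_0^3}{c_0^2+1}+O(\varepsilon^2+\mu^2)\Big)\pm\frac\mu2\sqrt\Delta,$$
$$\Delta=\Delta_0(\varepsilon,\gamma)-\frac{1+r_1}{2c_0^2}\,\varepsilon^2\mu-\frac{4c_0^6(1+r_2)}{(c_0^2+1)^6}\,\mu^2 .$$
*The remainders are real and analytic, with $r_j=O(\mu+\varepsilon^2)$. The function $\Delta_0=\frac{(3-c_0^2)(c_0^4+1)}{(c_0^2+1)^3}\varepsilon^2+O(\varepsilon^4)$ has the sign of $\gamma_*(\varepsilon)-\gamma$, where*
$$\gamma_*(\varepsilon)=\frac2{\sqrt3}\Big(1+\frac{134}{729}\varepsilon^2+O(\varepsilon^4)\Big).$$
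*If $\gamma\ge\gamma_*(\varepsilon)$, then $\Delta<0$. If $\gamma<\gamma_*(\varepsilon)$, then $\Delta>0$ exactly on an interval $0<\mu<\underline\mu$, with $\underline\mu<\mu_0$.*

*In particular, small Stokes waves with $\gamma=2/\sqrt3$ are modulationally unstable. For them*
$$\Delta_0=\frac{335}{3888}\varepsilon^4+O(\varepsilon^6),\qquad \underline\mu=\frac8{81}\big(3\sqrt{151}-32\big)\varepsilon^2+O(\varepsilon^4),$$
*and the maximal Benjamin–Feir growth rate is of exact order $\varepsilon^4$.*

To state the general criterion, define
$$L=pKp-(a+\gamma p),\qquad F(y;c,g)=\tfrac12\langle fKf\rangle-\Big\langle\Big(\tfrac{g+\gamma c}2y^2+\tfrac{\gamma^2}6y^3\Big)x'\Big\rangle .$$
Consider the condition

* **(N)** Every $w\in H^1$ with $\langle w\rangle=0$ and $Lw$ constant is a multiple of $y'$.

Under (N), the nearby waves with the same $\gamma$ form an analytic family parametrized by $(c,g)$ (Lemma 6). Let $\mathcal L(c,g)$ be the value of $F$ on this family. We call the wave *nondegenerate* if (N) holds and $\mathcal L_{cc}\neq0$. In that case define, near $(\omega,k)=(c,1)$,
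$$\Lambda(\omega,k)=k^{-3}\mathcal L(\omega,gk),\qquad N=\Lambda_\omega,\qquad E(k,N)=\omega N-\Lambda .$$
These are Whitham's averaged Lagrangian, wave action and energy. With all quantities evaluated at the given wave, set
$$\mathcal P(V)=(g+\gamma V)\big[(V-E_{kN})^2-E_{kk}E_{NN}\big]+\gamma^2\big[E_{kk}+2N(V-E_{kN})+N^2E_{NN}\big]. \tag{4}$$

**Theorem 3 (criterion at arbitrary amplitude).** *For a nondegenerate wave, each simple root $V$ of $\mathcal P$ gives an eigenvalue $\lambda=i\mu(c-V)+O(\mu^2)$ of $\mathcal A_\mu$. If $\mathcal P$ has a nonreal root, the wave is modulationally unstable. If $\mathcal P$ has three distinct real roots, the wave is modulationally stable.*

For $g=0$ and $\gamma=1$, Hur and Wheeler [HW1] found the exact waves
$$z'=\Big(\frac{1+\beta e^{-iu}}{1-\beta e^{-iu}}\Big)^2. \tag{5}$$
They overhang for $\beta>\sqrt2-1$ and are embedded for $\beta<\beta_{\max}\approx0.4547$. They persist under weak gravity [HW2]. Blyth and Părău [BP] found the waves (5) to be unstable, using asymptotics and numerics.

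**Theorem 4 (large amplitude).** *For every $0<\beta\le\frac12$, the wave (5) is modulationally unstable. For each such $\beta$, with $g=1$ and $\gamma$ sufficiently large, there are modulationally unstable gravity waves whose profiles converge to (5) as $\gamma\to\infty$. For $\sqrt2-1<\beta<\beta_{\max}$ they are embedded and overhanging.*

**Credit for methods.** Predicting modulational stability from an averaged Lagrangian is due to Whitham and Lighthill [W, Li]. Rigorous versions for other equations include [S, BNR]. The functional $F$ is of Babenko type; compare [CSV]. The term $\varepsilon^2\mu$ in Theorem 2 is a mean-flow correction of the kind found formally in Dysthe equations [GKS]. Theorem 3 reduces the high-order spectral calculation to a short calculation with steady waves.

## 2. Identities for steady waves

Call a periodic function *holomorphic* if it contains only the modes $e^{-iju}$ with $j\ge0$. On such functions the mean is multiplicative, and $K\operatorname{Im}\Psi=(\operatorname{Re}\Psi)'$. Since $f'=Uy'$, the function
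$$W:=\frac{Kf+if'}{z'}=U-p\bar z'$$
is holomorphic with mean zero. Hence
$$h:=U-px'=\mathcal H(py'). \tag{6}$$
Put
$$m=\langle yKy\rangle,\qquad Y=\langle y^2\rangle,\qquad I=\partial_cF=cm-\tfrac\gamma2Y,\qquad \Upsilon=-\partial_gF=\tfrac12\langle y^2x'\rangle .$$
For a wave, $\langle y\rangle=-m$. To an even variation $\dot y$ we associate
$$\dot x=\mathcal H\dot y,\qquad \dot z=\dot x+i\dot y,\qquad w=\operatorname{Im}(\bar z'\dot z)=x'\dot y-y'\dot x .$$

**Lemma 5.**

(a) *At any $y$, with $c$ and $g$ fixed,*
$$\delta\langle yx'\rangle=\langle w\rangle,\quad \delta F=\big\langle(\tfrac12c^2-\tfrac12p^2J-gy)w\big\rangle,\quad \delta I=\langle(c-p)w\rangle,\quad \delta\Upsilon=\langle yw\rangle .$$

(b) *At a wave, the variation of $\mathcal N=B-\frac12p^2J-gy$ is $Lw-p\dot c-y\dot g+\dot B$.*

(c) *At a wave, $Ly'=0$, $Lx'=-\gamma p-g$ and $2B=c^2-2\gamma I$.*

(d) *At a wave, $w_*=x'y-y'\mathcal Hy$ satisfies*
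$$\langle w_*\rangle=m,\qquad \langle(c-p)w_*\rangle=2I,\qquad \langle yw_*\rangle=3\Upsilon-\tfrac12Y,$$
$$Lw_*=ph+cp+gy-2B,\qquad \langle w_*Lw_*\rangle=4\gamma Im+c^2m-(g+\gamma c)Y-12F .$$

*Proof.* (a) Integration by parts gives $\delta\langle G(y)x'\rangle=\langle G_y(y)w\rangle$ for any polynomial $G$. Hence
$$\delta F=\langle U\dot yKf\rangle-\langle(gy+\gamma f)w\rangle. \tag{7}$$
We have $p^2Jw=\operatorname{Im}\big((U-W)^2z'\dot z\big)$ and $\langle W^2z'\dot z\rangle=0$. Expanding the square gives
$$\langle p^2Jw\rangle=\langle U^2w\rangle-2\langle U\dot yKf\rangle .$$
Since $2\gamma f=U^2-c^2$, the formula for $\delta F$ follows. Differentiating it in $c$ and in $g$, with $\partial_c(pJ)=1$, gives $\delta I$ and $\delta\Upsilon$.

(b) Let $P=pJ$, so that $\mathcal N=B-P^2/(2J)-gy$. The parameter derivatives are immediate. For fixed parameters,
$$\delta\mathcal N=-p\dot P+\tfrac12p^2\dot J-g\dot y,\qquad \dot P=\gamma x'\dot y+U\dot x'-K(U\dot y). \tag{8}$$
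Since $p\bar z'\dot z=U\dot z-W\dot z$ and $W\dot z$ is holomorphic,
$$K(pw)=K(U\dot y)-(U\dot x)'+\operatorname{Re}(p\bar z'\dot z)'=\gamma w-\dot P+\tfrac12p\dot J+\operatorname{Re}\big((p\bar z')'\dot z\big).$$
By (2), $p\operatorname{Re}((p\bar z')'\dot z)=aw-g\dot y$. Multiplying the last display by $p$ therefore gives $Lw=\delta\mathcal N$.

(c) By (6), $K(py')=\gamma y'-(px')'$. By (2), $p(px')'=-ay'$. Thus $Ly'=0$.

Now take $\dot y=1$, so that $w=x'$, $\dot P=\gamma$ and $\dot J=0$. Then (8) gives $Lx'$. Moreover, (7) gives $\delta F=-\gamma\langle f\rangle=\gamma I$, whereas (a) gives $\delta F=\frac12c^2-B$.

(d) The function $w_*$ corresponds to $\dot y=y$. The first three identities follow from (a) by differentiating along $\varsigma y$ at $\varsigma=1$. For this variation $\dot P=2P-2c-\gamma y$ and $\dot J=2(J-x')$, so (8) and (1) give $Lw_*$.

For the last identity, freeze $I$ and consider the functional $F-\gamma I\langle yx'\rangle$. Its variation is $\langle\mathcal Nw\rangle$. Write its value at $\varsigma y$ as $\sum_{j=1}^4\varsigma^jF^{(j)}$. Then $\sum F^{(j)}=F$ and $\sum jF^{(j)}=0$, so by (b)
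$$\langle w_*Lw_*\rangle=\sum j(j-1)F^{(j)}=6F^{(1)}+2F^{(2)}-12F .$$
Finally, $F^{(1)}=\gamma Im$ and $2F^{(2)}=c^2m-(g+\gamma c)Y-2\gamma Im$. ∎

**Lemma 6.** *Near a wave satisfying (N), the waves with the same $\gamma$ form an analytic family parametrized by $(c,g)$. They all satisfy (N).*

*Proof.* We apply the implicit function theorem to
$$(y,B)\mapsto(\mathcal N,\langle yx'\rangle),\qquad H^4_{\rm even}\times\mathbb R\to H^3_{\rm even}\times\mathbb R .$$
In (8), $\dot P$ consists of lower-order terms and the commutator $\gamma[y,\mathcal H]\dot y'$, so it is compact in $\dot y$. The principal term is $p^2J\operatorname{Re}(\dot z'/z')$. The map $\dot y\mapsto\operatorname{Re}(\dot z'/z')$ has the constants as its kernel and the even mean-zero functions as its range. So the linearization is Fredholm of index zero.

An element of its kernel has $w$ even, $\langle w\rangle=0$ and $Lw=-\dot B$. By (N), $w=0$ and $\dot B=0$. Then $\dot z/z'$ is real and holomorphic with mean $i\langle\dot y\rangle$, so it vanishes. Hence the linearization is invertible.

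Condition (N) persists because the kernel dimension of a Fredholm operator is upper semicontinuous and $Ly'=0$ for every wave. ∎

Along this family $\langle w\rangle=0$. Lemma 5(a) therefore gives $\mathcal L_c=I$ and $\mathcal L_g=-\Upsilon$. Below, $I_c$ and $I_g$ are derivatives along the family.

## 3. Proof of Theorem 3

### A scalar pencil

Let $D_\mu=D+\mu$ and $S=\operatorname{sgn}D_\mu$. The operator $S$ does not depend on $\mu\in(0,\frac12)$. Put $\lambda=-i\sigma$ and $w=D_\mu\xi$. The first equation of (3) becomes $S\phi=-i(\sigma+pD_\mu)\xi$, and the second becomes $T\xi=0$, where
$$T(\sigma,\mu)=(\sigma+pD_\mu)S(\sigma+pD_\mu)-\gamma(\sigma+pD_\mu)-aD_\mu . \tag{9}$$
Since $p$ has no zeros, both $\mathcal A_\mu-\lambda$ and $T:H^2\to L^2$ are Fredholm of index zero. So $\lambda$ lies in the spectrum exactly when $T$ has a kernel.

The pencil $T$ is a polynomial in $(\sigma,\mu)$. With $\ell=\sigma+\mu p$, its homogeneous parts are
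$$T_0=LD,\qquad T_1=\ell SpD+pK\ell-\gamma\ell-\mu a,\qquad T_2=\ell S\ell .$$

By (N), $\ker T_0=\operatorname{span}\{1,y\}$. The space $\operatorname{span}\{1,Dy\}$ is a complement of the range. Indeed, if $LD\xi=C_1+C_2Dy$, then pairing with $y'$ gives $C_2=0$, and (N) gives $C_1=0$.

Consequently, for $\xi_0\in\operatorname{span}\{1,y\}$ and small $(\sigma,\mu)$, the problem
$$T\xi=b_1+b_2\,Dy/\langle y'^2\rangle,\qquad \xi-\xi_0\perp\{1,y\},$$
has a unique solution $(\xi,b_1,b_2)\in H^2\times\mathbb C^2$, analytic in $(\sigma,\mu)$. The operator $T$ has a kernel exactly when
$$d(\sigma,\mu):=b_1(1)b_2(y)-b_1(y)b_2(1)=0 .$$
For real arguments all Fourier coefficients in this problem are real, so $d$ is real. We now compute its lowest-order part.

### First order

Put
$$\Omega=\sigma+\mu c,\qquad q=\Omega(p-c)+\mu(gy+2\gamma I),\qquad t=\sigma(c-p)+\mu ph .$$
Lemma 5(c,d) gives $t=\mu Lw_*-q$. From (6) and $h+pKy=U-p$ we obtain
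$$T_11=\mu L1-\gamma\sigma,\qquad T_1y=t+\mu Ly .$$

It suffices to find an even mean-zero $w_1$ such that $Lw_1+T_1\xi_0$ is a constant $\rho(\xi_0)$. Then the odd function $D^{-1}w_1$ is the first-order term of $\xi$, the first-order term of $b_1$ is $\rho$, and $b_2$ has no first-order term.

Let $w_c$ and $\hat w$ correspond to the variations of the family in the directions $(\dot c,\dot g)=(1,0)$ and $(\Omega,\mu g)$. Both have mean zero. Put $\chi=x'+\gamma w_c$. Lemma 5(b,c) gives
$$\langle\chi\rangle=1,\qquad L\chi=-(g+\gamma c-\gamma^2I_c),\qquad L\hat w=q+\gamma(\Omega I_c+\mu gI_g-2\mu I).$$
We therefore take $w_1=\mu(\chi-1)$ for $\xi_0=1$, and $w_1=\hat w-\mu(y+w_*)$ for $\xi_0=y$. This yields
$$\rho(1)=\mu L\chi-\gamma\sigma=-(g\mu+\gamma\Omega-\gamma^2I_c\mu),\qquad \rho(y)=\gamma(\Omega I_c+\mu gI_g-2\mu I). \tag{10}$$

### Second order

Use the inner product $(\varphi,\psi)=\langle\bar\varphi\psi\rangle$. The second-order term of $b_2$ is
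$$R(\xi_0)=(Dy,\;T_1D^{-1}w_1+T_2\xi_0).$$
By (6) and (2),
$$S\ell Dy=\sigma Ky+\mu h,\qquad (\ell Kp-\gamma\ell-\mu a)Dy=-\sigma D(px').$$
It follows that $(Dy,T_1\xi)=\langle tD\xi\rangle$ for every $\xi$. Also $(\sigma Ky+\mu h)\ell=\mu t+\sigma^2Ky+\sigma\mu\gamma y$. Hence
$$R(\xi_0)=\langle t(w_1+\mu\xi_0)\rangle+\langle(\sigma^2Ky+\sigma\mu\gamma y)\xi_0\rangle .$$

Pairing the first-order equation for $\xi_0=y$ with $\chi$ gives $\langle t\chi\rangle=\rho(y)+\mu mL\chi$. Therefore
$$R(1)=\mu\rho(y)+\mu m\rho(1). \tag{11}$$

For $\xi_0=y$, the identities $t=\mu Lw_*-q$ and $L\hat w=q+\rho(y)$ give
$$R(y)=\mu m\rho(y)-\langle q\hat w\rangle+2\mu\langle qw_*\rangle-\mu^2\langle w_*Lw_*\rangle+\sigma^2m+\sigma\mu\gamma Y .$$
By Lemma 5(a), and because $\partial_cI=m$ at fixed $y$,
$$-\langle q\hat w\rangle=\Omega^2\mathcal L_{cc}+2\Omega\mu g\mathcal L_{cg}+\mu^2g^2\mathcal L_{gg}-m\Omega^2 .$$
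By Lemma 5(d),
$$2\mu\langle qw_*\rangle-\mu^2\langle w_*Lw_*\rangle=-4\mu\Omega I+\mu^2\big(6g\Upsilon+12\mathcal L-c^2m+\gamma cY\big).$$
Apart from $\mu m\rho(y)$, the terms of $R(y)$ containing $m$ or $Y$ add up to $\mu\Omega(\gamma Y-2cm)=-2\mu\Omega I$. At $k=1$ we have
$$\Lambda_{\omega\omega}=\mathcal L_{cc},\qquad \Lambda_{\omega k}=g\mathcal L_{cg}-3I,\qquad \Lambda_{kk}=g^2\mathcal L_{gg}+6g\Upsilon+12\mathcal L .$$
We conclude that
$$R(y)=\mu m\rho(y)+H,\qquad H:=\Lambda_{\omega\omega}\Omega^2+2\Lambda_{\omega k}\Omega\mu+\Lambda_{kk}\mu^2. \tag{12}$$

### Conclusion

By (11) and (12), $d=\rho(1)H-\mu\rho(y)^2+O(|\sigma|^4+|\mu|^4)$. The Legendre transform satisfies
$$N=I,\qquad E_{NN}=1/I_c,\qquad E_{kN}=-\Lambda_{\omega k}/I_c,\qquad E_{kk}=\Lambda_{\omega k}^2/I_c-\Lambda_{kk}.$$
For $\Omega=\mu V$, this gives
$$H=\mu^2I_c\big[(V-E_{kN})^2-E_{kk}E_{NN}\big],\qquad \rho(y)=\mu\gamma I_c\,(V-E_{kN}+NE_{NN}).$$
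Using (10), we obtain, locally uniformly in $V\in\mathbb C$,
$$\mu^{-3}d\big(\mu(V-c),\mu\big)=-I_c\,\mathcal P(V)+O(\mu). \tag{13}$$
The left side is analytic in $(V,\mu)$. By the implicit function theorem, simple roots of $\mathcal P$ continue analytically in $\mu$, and real ones stay real. Nonreal roots are simple and come in conjugate pairs, so one of them gives $\operatorname{Re}\lambda>0$.

If $\mathcal P$ has three distinct real roots, then $\gamma\ne0$ and $d(\sigma,0)=-\gamma I_c\sigma^3+O(\sigma^4)$. By Rouché's theorem, $d(\cdot,\mu)$ has exactly three zeros in a fixed small disc. These are the three real zeros just found. ∎

## 4. Small waves, uniformly in the vorticity

Rescaling time replaces $(c,\gamma,g,I,F,\lambda)$ by $(\kappa c,\kappa\gamma,\kappa^2g,\kappa I,\kappa^2F,\kappa\lambda)$ and leaves $y$ unchanged. In Sections 4–6 we use this to normalize
$$\gamma=2\tau,\qquad g=\theta\eta,\qquad\text{where }\ \theta=1+\tau,\quad \eta=1-\tau .$$
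The bifurcation speed is then $\theta$. To return to $g=1$, divide speeds and eigenvalues by $\sqrt{\theta\eta}$. In particular, $c_0^2=\theta/\eta$ in Theorem 2.

**Lemma 7.** *There is $\alpha_0>0$ such that, for $0<\alpha<\alpha_0$ and $|\tau|<1$, the Stokes wave with $\varepsilon=\theta^2\alpha$ exists and is nondegenerate. Moreover,*
$$n:=I/\theta^4=\tfrac12\alpha^2+O(\alpha^4),\qquad cI-F=\theta I+\theta^6\mathcal F(n,\tau).$$
*Here $n$, as a function of $(\alpha^2,\tau)$, and $\mathcal F$ are analytic near $\{0\}\times[-1,1]$. We have $\mathcal F=f_2n^2+f_3n^3+O(n^4)$, with*
$$f_2=1+(\tau-\tfrac12)\theta^2,$$
$$f_3=-2\theta^2f_2^2+2\tau(\theta^4-2)f_2-\tfrac23\tau^2\theta^6+4\tau^2\theta^2+(3-\tau^2)^2-8 .$$

*Proof.* **Existence.** The mean-level condition says that $y=v-m$, where $\langle v\rangle=0$ and $m=\langle vKv\rangle$. The mean-free part of Bernoulli's law is analytic in $(v,c,\tau)$ and has the form
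$$(g+\gamma c-c^2K)v+O(\|v\|^2)=0 .$$
Put $v=\theta^2\tilde v$ and $c=\theta+\theta^2e$, and divide by $\theta^4$. We get
$$(1+2\tau e)\tilde v-(1+\theta e)^2K\tilde v+O(\|\tilde v\|^2)=0 .$$
This equation is analytic for $\tau$ in a neighborhood of the closed interval $[-1,1]$.

Write $\tilde v=\alpha(\cos u+\varphi)$, where $\varphi$ contains only harmonics $j\ge2$, and divide by $\alpha$. The linearization in $(e,\varphi)$ at zero is $-2e\cos u+(1-K)\varphi$. It is invertible and independent of $\tau$, so the implicit function theorem gives the branch uniformly in $\tau$.

The shift $u\mapsto u+\pi$ shows that $e$ and $n$ are even in $\alpha$. The formula $I=cm-\tau Y$ gives the expansion of $n$. Along the branch $d(cI-F)=c\,dI$, so $\mathcal F=\int_0^ne\,dn$ is analytic.

**Coefficients.** Fix $|\tau|<1$ and write $v=\sum v_j\cos ju$ and $s=c-\theta$. By induction, the coefficient of $\varepsilon^j$ in $v$ is a trigonometric polynomial of degree at most $j$. We therefore give $v_j$ weight $j$, and give $s$ and $m$ weight $2$.

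Substituting $y=v-m$ in $F$ gives exactly
$$\begin{aligned}F={}&\tfrac{c^2}2m-\tfrac{g+\gamma c}2\langle v^2\rangle+\tfrac{g-\gamma c}2m^2-\tfrac g2\langle v^2Kv\rangle\\&+\gamma^2\Big[\tfrac18\langle v^2K(v^2)\rangle-\tfrac16\langle v^3Kv\rangle-\tfrac16\langle v^3\rangle+\tfrac12m\langle v^2\rangle+\tfrac16m^3\Big].\end{aligned}$$
Modulo terms of weight at least $8$,
$$\begin{aligned}v_1^2&=2m-2v_2^2-3v_3^2,&\langle v^2\rangle&=m-\tfrac12v_2^2-v_3^2,\\ \langle v^2Kv\rangle&=v_1^2v_2+3v_1v_2v_3,&\langle v^3\rangle&=\tfrac34v_1^2v_2+\tfrac32v_1v_2v_3,\\ \langle v^2K(v^2)\rangle&=\tfrac14v_1^4+2v_1^2v_2^2+v_1^3v_3,\quad&\langle v^3Kv\rangle&=\tfrac38v_1^4+\tfrac94v_1^2v_2^2+\tfrac34v_1^3v_3 .\end{aligned}$$
To this order, the first two terms in the bracket add up to $-m^2/8$. Use $m$ as a coordinate in place of $v_1>0$. Then $F=F_4+F_6$ modulo weight $8$, where
$$F_4=sm+(\tfrac12-\tau)m^2+\tfrac{\theta^2}4v_2^2-mv_2,$$
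$$F_6=\tfrac12s^2m-\tau sm^2+\tfrac\tau2sv_2^2+\tfrac23\tau^2m^3+v_2^3-\tau^2mv_2^2+\tfrac{\theta^2}2v_3^2-\tfrac{3-\tau^2}2v_1v_2v_3 .$$

By Lemma 5(a), the wave is a critical point of $sI-F$ in $(s,m,v_2,v_3,\dots)$, with $I$ held fixed. The critical point equations give, with relative errors $O(I)$,
$$m=I,\qquad v_2=\frac{2I}{\theta^2},\qquad s=\frac{2f_2I}{\theta^2},\qquad v_3=\frac{3-\tau^2}{2\theta^2}v_1v_2,\qquad v_1^2=2I. \tag{14}$$
The first three values form the exact critical point of the quadratic polynomial $sI-F_4$, and its critical value is $f_2I^2/\theta^2$. Their errors $O(I^2)$ therefore change this value only by $O(I^4)$. Substituting (14) in $-F_6$ gives $f_3I^3/\theta^6+O(I^4)$. This proves the formulas for $f_2$ and $f_3$.

**Nondegeneracy.** We have $f_2\ge\frac12$ on $[-1,1]$. So $c_\alpha$ and $I_\alpha$ are nonzero for $0<\alpha<\alpha_0$, and it remains to prove (N). Uniformly in $\tau$,
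$$p=\theta-2\theta^2\alpha\cos u+O(\theta^2\alpha^2),\qquad a=\frac{g+p(py')'}{x'}=g+O(\theta^2\alpha). \tag{15}$$
Hence $\theta^{-2}L=K-1+O(\alpha)$ as an operator $H^1\to L^2$.

Suppose $\langle w\rangle=0$ and $Lw$ is constant. Then the part of $w$ in the harmonics $j\ge2$ is $O(\alpha)\|w\|_{H^1}$. So the odd solutions are the multiples of $y'$, and a nonzero even solution could be normalized as $w=\cos u+O(\alpha)$.

Let $w_\alpha$ correspond to the variation along the branch. It has mean zero, and $Lw_\alpha=c_\alpha p-B_\alpha$. Thus
$$0=\langle w_\alpha Lw\rangle=c_\alpha\langle pw\rangle=-c_\alpha\theta^2\alpha\,(1+O(\alpha)),$$
which is a contradiction. ∎

## 5. Proof of Theorem 1

### The rescaled cubic

Put $\kappa=\sqrt{gk+\tau^2}$, $\tilde\tau=\tau/\kappa$ and $\tilde\theta=1+\tilde\tau$. Lemma 7 and time rescaling give
$$E(k,N)=(\tau+\kappa)N+k^{-3}\kappa^2\tilde\theta^6\,\mathcal F\Big(\frac{k^3N}{\kappa\tilde\theta^4},\tilde\tau\Big)=:(\tau+\kappa)N+\theta^6\mathcal G(k,n,\tau),$$
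where $n=N/\theta^4$. The ratio
$$\frac{\tilde\theta}{\theta}=\frac1\kappa\Big(1+\frac{\eta(k-1)}{1+\kappa}\Big)$$
is analytic also at $\theta=0$. So $\mathcal G$ is analytic near $\{1\}\times\{0\}\times[-1,1]$.

The coefficient of $n^2$ in $\mathcal G$ is $k^3\theta^2(\tilde\theta^{-2}+\tilde\tau-\frac12)$, and $\partial_k\tilde\tau=-\tau g/2$ at $k=1$. Thus, at $k=1$,
$$\mathcal G_{nn}=2f_2+6f_3n+O(n^2),\qquad \mathcal G_{kn}=f_1n+O(n^2),\qquad f_1:=6f_2-\tau\eta(\theta^3-2).$$
Moreover,
$$E_{NN}=\theta^{-2}\mathcal G_{nn},\qquad E_{kN}=\tfrac g2+\theta^2\mathcal G_{kn},\qquad E_{kk}=\theta^6C,\qquad C=-\tfrac14\eta^2n+O(n^2).$$

With $V=\frac g2+\theta^2X$, formula (4) becomes
$$\theta^{-6}\mathcal P=(\eta+\gamma X)\big[(X-\mathcal G_{kn})^2-C\mathcal G_{nn}\big]+\gamma^2\big[C+2n(X-\mathcal G_{kn})+n^2\mathcal G_{nn}\big]=\sum_{j=0}^3A_jX^j .$$
Set
$$Z=2\eta f_2-\gamma^2=\theta(1-2\tau)(1+\tau^2).$$
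Then
$$A_3=\gamma,\qquad A_2=\eta+O(n),\qquad A_1=a_1n+O(n^2),\qquad A_0=-CZ+a_0n^2+O(n^3),$$
where
$$a_1=\tfrac12\gamma\eta^2f_2-2\eta f_1+2\gamma^2,\qquad a_0=\eta f_1^2+\tfrac32\eta^3f_3+2\gamma^2(f_2-f_1).$$

### The discriminant

Write
$$A_2^2A_1^2-4A_2^3A_0-4A_3A_1^3+18A_3A_2A_1A_0-27A_3^2A_0^2=n\,\mathcal D(n,\tau). \tag{16}$$
By Theorem 3, the wave is unstable if $\mathcal D<0$. It is stable if $\mathcal D>0$ and $\gamma\neq0$. The function $\mathcal D$ is analytic near $\{0\}\times[-1,1]$, and
$$\mathcal D=-\eta^5Z+n\big[\eta^2(a_1^2-4\eta a_0)+O(Z)\big]+O(n^2). \tag{17}$$
On $[-1,1]$, the function $\mathcal D(0,\cdot)$ vanishes only at $-1$, $\frac12$ and $1$. It is negative on $(-1,\frac12)$ and positive on $(\frac12,1)$.

**The zeros at $-1$ and $\frac12$.** These are simple. The formulas above give the following values at $n=0$.

| $\tau$ | $f_1$ | $f_2$ | $f_3$ | $a_1$ | $a_0$ | $\partial_n\mathcal D$ | $\partial_\tau\mathcal D$ |
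|---|---|---|---|---|---|---|---|
| $-1$ | $2$ | $1$ | $0$ | $-4$ | $0$ | $64$ | $-192$ |
| $\frac12$ | $\frac{181}{32}$ | $1$ | $-\frac{195}{128}$ | $-\frac{113}{32}$ | $\frac{819}{128}$ | $-\frac{335}{4096}$ | $\frac{15}{128}$ |

Since $n=\frac12\alpha^2+O(\alpha^4)$, for fixed small $\alpha$ these zeros continue to simple zeros
$$\tau_1=-1+\tfrac16\alpha^2+O(\alpha^4),\qquad \tau_2=\tfrac12+\tfrac{67}{192}\alpha^2+O(\alpha^4).$$
Both lie in the physical range $(-1,1)$.

**The zero at $1$.** Near $(\eta,n)=(0,0)$ we have
$$A_3=2+O(\eta),\quad A_2=\eta+O(n),\quad A_1=8n\,(1+O(\eta,n)),\quad A_0=-n\eta^2(1+O(\eta))+O(n^2).$$
Insert these in (16). Modulo the ideal $(\eta,n)\cdot(\eta^5,n\eta^2,n^2)$, we find $\mathcal D=4\eta^5+64n\eta^2-4096n^2$. Hence
$$\mathcal D=4\eta^5U_1+32\alpha^2\eta^2U_2-1024\alpha^4U_3,$$
where the $U_j$ are analytic in $(\eta,\alpha^2)$ and equal $1$ at the origin.

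On a fixed small interval $0\le\eta\le\eta_0$, the function $\mathcal D/U_3$ is therefore strictly increasing in $\eta$. It is negative at $0$, and positive at $\eta_0$ when $\alpha$ is small. Its only zero is $\eta=4\sqrt2\,\alpha(1+O(\alpha))$. Let $\tau_3$ be the corresponding value of $\tau$.

By compactness there are no other zeros for small $\alpha$. The signs of $\mathcal D$ on the four resulting subintervals of $(-1,1)$ are $+,-,+,-$. Converting to $g=1$ by $\gamma=2\tau/\sqrt{1-\tau^2}$ gives the stated $\gamma_1,\gamma_2,\gamma_3$. Stability at $\gamma=\gamma_2$ is part of Theorem 2, which we prove next. ∎

## 6. Proof of Theorem 2

By compactness it suffices to work near one $\tau_0\in(-1,1)$.

### Step 1: reduction to two modes

The multiplier $\Pi_\mu=\mu D_\mu^{-1}$ extends analytically to $\mu=0$, where it is the projection $\Pi_0$ onto constants. With $s=V-c$ and an auxiliary parameter $\nu$, define
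$$M(V,\mu,\nu)=(p+s\Pi_\mu)(K+\mu\operatorname{sgn}D+\nu\Pi_0)(p+s\Pi_\mu)-\gamma s\Pi_\mu-(a+\gamma p).$$
This is an analytic family of operators $H^1\to L^2$, self-adjoint for real arguments. By (9),
$$T(\mu s,\mu)=M(V,\mu,\mu)D_\mu .$$

At $\varepsilon=\mu=\nu=0$, $M$ acts as $\theta^2(|j|-1)$ on $e^{iju}$ for $j\ne0$, and as $-(g+\gamma V)$ on constants. At $V=g/2$ the last number is $-g\theta\ne0$. So for $V$ near $g/2$ and small $\varepsilon,\mu,\nu$, we can form the Schur complement $\mathsf M$ of $M$ on $\operatorname{span}\{\cos u,\sin u\}$. Its entries have three properties.

* They are even in $\varepsilon$, by the shift $u\mapsto u+\pi$.
* The entries $\mathsf M_{cc},\mathsf M_{ss}$ are even in $\mu$, and $\mathsf M_{cs},\mathsf M_{sc}$ are odd in $\mu$. This is because $u\mapsto-u$ conjugates $M(V,\mu,\nu)$ to $M(V,-\mu,\nu)$.
* The entry $\mathsf M_{ss}$ vanishes at $\mu=0$. This is because $M(V,0,\nu)=L-\gamma s\Pi_0+\nu(p+s)\Pi_0(p+s)$ annihilates $y'$.

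Hence $Q=-\mu^{-2}\det\mathsf M$ is analytic in $(V,\mu^2,\nu,\varepsilon^2,\tau)$.

At $\varepsilon=0$, the matrix $\mathsf M$ is diagonal in the basis $e^{\pm iu}$. Its entries and the function $Q$ are
$$\frac{\pm\mu(2V-g)+\mu^2V^2}{1\pm\mu},\qquad Q=\frac{(2V-g)^2-\mu^2V^4}{1-\mu^2}. \tag{18}$$
The Weierstrass preparation theorem gives
$$Q=\mathcal U\cdot\big[4(V-V_*)^2+\hat\Delta\big].$$
Here $\mathcal U=1$ when $\varepsilon=\mu=0$, and $V_*$ and $\hat\Delta$ are real analytic functions of $(\mu^2,\nu,\varepsilon^2,\tau)$. By (18),
$$V_*=\tfrac g2+O(\varepsilon^2+\mu^2),\qquad \hat\Delta|_{\varepsilon=0}=-\tfrac1{16}g^4\mu^2+O(\mu^4). \tag{19}$$
Setting $\nu=\mu$, we obtain the eigenvalues $\lambda_\pm=i\mu(c-V_*)\pm\frac\mu2\hat\Delta^{1/2}$.

### Step 2: the value at $\mu=\nu=0$

Fix a small $\varepsilon>0$. For small $\mu=\nu>0$, the function $Q$ and the left side of (13) have the same zero set near $V=g/2$. By Hurwitz's theorem, so do $Q|_{\mu=\nu=0}$ and $\mathcal P$. Each has exactly two zeros there, counted with multiplicity. Call them $\frac g2+\theta^2X_\pm$. Then
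$$\hat\Delta|_{\mu=\nu=0}=-\theta^4(X_+-X_-)^2 .$$

Factor $\theta^{-6}\mathcal P=(X-X_+)(X-X_-)\,l(X)$. Here $l(X)=\eta+\gamma X+O(n)$, and both $X_++X_-$ and $X_+X_-$ are $O(n)$. The discriminant (16) equals
$$(X_+-X_-)^2\,l(X_+)^2\,l(X_-)^2=(X_+-X_-)^2\big(\eta^4+O(n)\big).$$
Therefore
$$\hat\Delta|_{\mu=\nu=0}=-\frac{\varepsilon^2}{2\eta^4}\,\mathcal D(n,\tau)\,\big(1+O(\varepsilon^2)\big). \tag{20}$$

### Step 3: the mixed term

Take $\mu=0$ and $V=g/2$. By (18), the limits of $\mathsf M_{cc}$, $\mathsf M_{cs}/\mu$ and $\mathsf M_{sc}/\mu$ as $\mu\to0$ are $O(\varepsilon^2)$. The limit of $\mathsf M_{ss}/\mu^2$ is $g^2/4+O(\varepsilon^2)$. So, analytically in $\nu$,
$$\hat\Delta=-\tfrac14g^2\,\mathsf M_{cc}+O(\varepsilon^4).$$

At $\nu=0$, let $w=\cos u+O(\varepsilon)$ be the lift of $\cos u$ that defines the Schur complement, so that $Mw=\mathsf M_{cc}\cos u$. Self-adjointness gives
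$$\partial_\nu\mathsf M_{cc}=2\langle w\,(\partial_\nu M)w\rangle=2\langle(p+s)w\rangle^2 .$$
The equation $\langle Mw\rangle=0$ reads
$$(g+\gamma V)\langle w\rangle=\langle L\cos u\rangle+O(\varepsilon^2).$$
Both $L\cos u$ and $x'-1$ are $O(\varepsilon)$. By Lemma 5(c) and (15),
$$\langle L\cos u\rangle=\langle\cos u\,Lx'\rangle+O(\varepsilon^2)=\gamma\varepsilon+O(\varepsilon^2).$$
Hence $\langle(p+s)w\rangle=-\varepsilon+V\langle w\rangle+O(\varepsilon^2)=-\varepsilon/\theta+O(\varepsilon^2)$. By evenness in $\varepsilon$,
$$\partial_\nu\hat\Delta|_{\mu=\nu=0}=-\tfrac12\eta^2\varepsilon^2+O(\varepsilon^4). \tag{21}$$

The function $\hat\Delta$ vanishes at $\varepsilon=\mu=0$ for every $\nu$. So (19) and (21) give, for $\nu=\mu$,
$$\hat\Delta=\hat\Delta|_{\mu=\nu=0}-\tfrac12\eta^2\varepsilon^2\mu\,(1+r_1)-\tfrac1{16}g^4\mu^2(1+r_2),$$
with analytic $r_j=O(\mu+\varepsilon^2)$.

### Step 4: the sign

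In the units of Theorem 2, $\Delta=\hat\Delta/(\theta\eta)$. This gives the stated form of $\Delta$, and (20) gives
$$\Delta_0=-\frac{\varepsilon^2\,\mathcal D(n,\tau)}{2\theta\eta^5}\big(1+O(\varepsilon^2)\big)=\tfrac12(1-2\tau)(1+\tau^2)\varepsilon^2+O(\varepsilon^4).$$
Since $\tau=(c_0^2-1)/(c_0^2+1)$, this is the stated leading coefficient.

The function $\Delta_0$ changes sign exactly on the curve $\tau_2$. On that curve $\alpha=\frac49\varepsilon+O(\varepsilon^3)$, which gives $\gamma_*(\varepsilon)$. For small $\mu_0$ and then small $\varepsilon_0$, $\Delta$ is strictly decreasing in $\mu\in(0,\mu_0]$ and negative at $\mu_0$. The assertions about its sign follow.

At $\tau=\frac12$ we have $n=\frac8{81}\varepsilon^2+O(\varepsilon^4)$, $\mathcal D=-\frac{335}{4096}n+O(n^2)$ and $2\theta\eta^5=\frac3{32}$. Thus
$$\Delta=\tfrac{335}{3888}\varepsilon^4\big(1+O(\varepsilon^2)\big)-\tfrac16\varepsilon^2\mu\,(1+r_1)-\tfrac{27}{1024}\mu^2(1+r_2).$$
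Rescaling $\mu$ by $\varepsilon^2$ gives $\underline\mu$ and the order of the growth rate.

### Step 5: the other eigenvalues

Take the Schur complement of $T(\sigma,\mu)$ on the modes $0,\pm1$, for small $(\sigma,\mu,\varepsilon)$. Its determinant is analytic, and real for real arguments. At $\varepsilon=\mu=0$ it equals $\sigma^3(\sigma-\gamma)(4-\sigma^2)$. So its Weierstrass polynomial in $\sigma$ has degree $3$ if $\tau_0\ne0$ and degree $4$ if $\tau_0=0$.

Divide this polynomial by $(\sigma-i\lambda_+)(\sigma-i\lambda_-)$, which has real analytic coefficients. The remainder vanishes on the open set where $\mu>0$ and $\hat\Delta\ne0$, hence identically.

If $\tau_0\neq0$, the quotient is linear with real coefficients, so its root is real.

If $\tau_0=0$, the quotient is a real quadratic $\sigma^2+q_1\sigma+q_0$. At $\varepsilon=0$ it is the symbol of $T$ on constants, so $q_0=-\theta^2\mu(1-\mu)$ there. For $\gamma\ne0$ and small $\varepsilon>0$, the third root of $\mathcal P$ is simple. By Theorem 3 it gives a root of the quotient that tends to $0$ with $\mu$. By analyticity, $q_0$ vanishes identically at $\mu=0$. Hence $q_0=-\mu(1+o(1))<0$, and both roots are real.

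Real roots $\sigma$ correspond to purely imaginary eigenvalues. This completes the proofs of Theorems 1 and 2. ∎

## 7. Proof of Theorem 4

Let $g=0$ and $\gamma=1$. Put
$$b=\beta^2\le\tfrac14,\qquad r=\frac{1+b}{1-b}\in(1,\tfrac53],\qquad P_\beta=\sum_{j\in\mathbb Z}\beta^{|j|}e^{iju}.$$

**The family.** The profile (5) has
$$y=2(P_\beta-1)-m,\qquad m=2(r^2-1),\qquad Y=4(r-1)+m^2,\qquad |z'|=2rP_\beta-1 .$$
The Fourier coefficients of $P_\beta^2$ are $(|j|+r)\beta^{|j|}$. Applying $\beta\partial_\beta$ gives
$$2P_\beta KP_\beta-K(P_\beta^2)=(r^2-1)P_\beta .$$
Hence $pJ=c+y+yKy-\frac12K(y^2)=c-m-2+2r^2P_\beta$. For $c=2r^2-r$ we get $p|z'|=r$, so (1) holds with $B=r^2/2$. From $I=cm-Y/2$ and $dF=I\,dc$ we find
$$I=2r^3(r-1),\qquad I_c=\frac{2r^2(4r-3)}{4r-1}\neq0,\qquad 12F=16r^6-24r^5+6r^4+2. \tag{22}$$
These formulas give $c=1+\frac32I-\frac74I^2+\cdots$. After rescaling time, this agrees with Lemma 7 at $\tau=1$, which is an independent check of $f_2$ and $f_3$.

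**The kernel of $L$.** We have $a/p^2=\operatorname{Im}(z''/z')=P_{-\beta}-P_\beta$ and $1/p=2P_\beta-1/r$. Therefore $L=p\tilde Lp$, where
$$\tilde L=K+\tfrac1r-\mathcal W,\qquad \mathcal W=P_\beta+P_{-\beta}=2\sum_{j}b^{|j|}e^{2iju}\le2r .$$
The operator $\tilde L$ preserves the span of the odd harmonics and the span of the even harmonics. We use the following fact: if a self-adjoint operator is positive on a subspace of codimension $l$ and has a negative direction, then its kernel has dimension at most $l-1$.

On the odd harmonics, $\tilde L$ is positive on the modes $|j|\ge3$, because $3+1/r-2r>0$. It is negative on $\cos u$, because $1+1/r-2-2b<0$. So its kernel there has dimension at most one.

On the even harmonics, $\tilde L$ is negative on constants. For $\varphi=\sum_{j\ne0}\varphi_je^{2iju}$, apply Schur's test with weights $t_{\pm1}=2$ and $t_j=1$ otherwise:
$$\langle\mathcal W|\varphi|^2\rangle\le\sum_{j\ne0}|\varphi_j|^2\sum_{l\ne0}2b^{|j-l|}\frac{t_l}{t_j}.$$
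For $|j|=1$ the inner sum is $1+r-b+b^2<\frac52<2+\frac1r$. For $|j|\ge2$ it is at most $2(r+b+b^3)<4$. So $\tilde L$ is positive on such $\varphi$, and it has no kernel on the even harmonics.

We conclude that $\ker L=\operatorname{span}\{y'\}$.

**Condition (N).** Let $w_r$ correspond to the variation in $r$. By Lemma 5, $\chi=w_r+(4r-1)x'$ satisfies $L\chi=-r$ and $\langle\chi\rangle=4r-1\ne0$. Suppose $\langle w\rangle=0$ and $Lw$ is constant. Pairing with $\chi$ shows that the constant is zero, so $w\in\ker L$. Thus the wave is nondegenerate.

**The cubic.** For $g=0$ we have $\Lambda=k^{-3}\mathcal L(\omega,0)$, and (4) becomes
$$I_c\,\mathcal P=I_cV^3-6IV^2+(12\mathcal L+2II_c)V+4I^2-12\mathcal LI_c .$$
Substituting (22), with $\mathcal L=F$ and $V=c+s$, gives
$$r^2(4r-3)\,\mathcal P=r^2(4r-3)s^3+3r^3s^2+(4r-1)s+r .$$
If all three roots were real, Newton's inequality would give $(4r-1)^2\ge9r^4$. This is equivalent to $(3r-1)(r-1)\le0$, which is false for $r>1$. So $\mathcal P$ has a nonreal root, and Theorem 3 gives instability.

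**Adding gravity.** By Lemma 6, the wave continues to nondegenerate waves for small $g>0$. The polynomial $\mathcal P$ depends continuously on $g$, so it keeps a nonreal root. Rescaling time gives waves with gravity $1$ and vorticity $g^{-1/2}$. Being embedded and overhanging are both preserved under $C^1$-small perturbations. ∎

## References

[BMV1] M. Berti, A. Maspero, P. Ventura, *Full description of Benjamin–Feir instability of Stokes waves in deep water*, Invent. Math. 230 (2022), 651–711.

[BMV2] M. Berti, A. Maspero, P. Ventura, *Stokes waves at the critical depth are modulationally unstable*, arXiv:2306.13513.

[BNR] S. Benzoni-Gavage, P. Noble, L. M. Rodrigues, *Slow modulations of periodic waves in Hamiltonian PDEs, with application to capillary fluids*, J. Nonlinear Sci. 24 (2014).

[BP] M. G. Blyth, E. I. Părău, *Stability of waves on fluid of infinite depth with constant vorticity*, J. Fluid Mech. 936 (2022).

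[CN1] B. Chen, H. Q. Nguyen, *Suppression of the Benjamin–Feir instability by constant vorticity*, arXiv:2610.39000.

[CN2] B. Chen, H. Q. Nguyen, *The Benjamin–Feir stability diagram for Stokes waves with constant vorticity in finite depth*, arXiv:2611.18203.

[CSV] A. Constantin, W. Strauss, E. Vărvărucă, *Global bifurcation of steady gravity water waves with critical layers*, Acta Math. 217 (2016).

[FS] L. Fan, C. Sun, *Modulational stability of finite-depth Stokes waves with constant vorticity*, arXiv:2611.05237.

[GKS] P. Guyenne, A. Kairzhan, C. Sulem, *A Hamiltonian Dysthe equation for deep-water gravity waves with constant vorticity*, J. Fluid Mech. 949 (2022).

[HHY1] T.-Y. Hsiao, V. M. Hur, Z. Yang, *Unstable Stokes waves in constant vorticity flows of infinite depth*, arXiv:2611.04528.

[HHY2] T.-Y. Hsiao, V. M. Hur, Z. Yang, *Unstable Stokes waves in constant vorticity flows of finite depth*, arXiv:2611.04509.

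[HW1] V. M. Hur, M. H. Wheeler, *Exact free surfaces in constant vorticity flows*, J. Fluid Mech. 896 (2020).

[HW2] V. M. Hur, M. H. Wheeler, *Overhanging and touching waves in constant vorticity flows*, arXiv:2107.14014.

[Li] M. J. Lighthill, *Contributions to the theory of waves in non-linear dispersive systems*, J. Inst. Math. Appl. 1 (1965).

[NS] H. Q. Nguyen, W. A. Strauss, *Proof of modulational instability of Stokes waves in deep water*, Comm. Pure Appl. Math. 76 (2023), 1035–1084.

[S] D. Serre, *Spectral stability of periodic solutions of viscous conservation laws: large wavelength analysis*, Comm. Partial Differential Equations 30 (2005).

[TKM] R. Thomas, C. Kharif, M. Manna, *A nonlinear Schrödinger equation for water waves on finite depth with constant vorticity*, Phys. Fluids 24 (2012).

[W] G. B. Whitham, *Non-linear dispersion of water waves*, J. Fluid Mech. 27 (1967).
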